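\documentclass[reqno]{amsart}
\usepackage[left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Metric Yang-Baxter relation planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Liu's classification of Yang-Baxter relation planar algebras from three dimensional 2-box spaces to metric 2-box spaces of any dimension. Every three dimensional 2-box space is metric. In higher dimensions, up to products, we find only cyclic and dihedral groups, Liu's examples, the representations of quantum $SU(2)$, and the spinor representations of quantum orthogonal groups.
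\end{abstract}
\maketitle

\section{Introduction}
This paper does three things.
(1)~It classifies the Yang-Baxter relation planar algebras whose 2-box space is {\it metric}, a condition that is automatic in dimension three. The dimension, the index and the depth are unrestricted.
(2)~It thereby characterizes, by skein theory, the higher spin subfactors of quantum $SU(2)$ and the spinor subfactors.
(3)~It shows that Liu's sequence $\cC^N$ has no metric analogue in higher dimensions, apart from cyclic groups and free products.

\subsection{Yang-Baxter relation planar algebras}
Bisch and Jones began the classification of subfactor planar algebras generated by a three dimensional 2-box space. With Liu, they treated 3-box spaces of dimension at most 14 \cite{BJ00,BJ03,BJL}. Liu then replaced the bound on 3-boxes by the Yang-Baxter relation.

\begin{theorem}[{\cite[Theorem 1.3]{Liu15}}]\label{Liu}
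A Yang-Baxter relation planar algebra with three dimensional 2-boxes is Bisch-Jones, Birman-Murakami-Wenzl (BMW), or one of the planar algebras $\cC^N$, $N\geq2$.
\end{theorem}

Here $\cC^N$ stands for either member of a complex conjugate pair. These are the only cases with a non-self-contragredient 2-box.

For larger 2-box spaces, classifications have been obtained for other relations in small dimensions. Exchange relations were treated by Liu \cite{Liu16} and by Lu and Liu \cite{LuLiu}. Li and Liu treated triangle relations for commutative 2-box algebras of dimension at most five \cite{LiLiu}. A classification for the Yang-Baxter relation in all dimensions needs some condition on the 2-boxes, since every finite dimensional Kac algebra gives an example \cite[Section 3.2]{Liu15}.

\subsection{Connections with other areas}
Our condition is the analogue of distance-regularity for graphs, and several of our tools originate there. The 3-box space plays the role of Terwilliger's algebra \cite{Ter92}. The Yang-Baxter relation corresponds to Jaeger's exact triple regularity \cite{Jae}; see \cite{Edg,SY} for this connection in dimension three.

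The arrays \eqref{qcube} are those found by Nomura for 2-homogeneous bipartite graphs \cite{Nom95,Nom96}; see also \cite{Cur,Ter25}. The matrices \eqref{CAB} are modelled on the work of Juri\v si\'c and Koolen \cite{JK}. Lemma \ref{modules} adapts an argument of Go and Terwilliger \cite{GT}, Proposition \ref{tail} uses the idea of a light tail \cite{JTZ}, and Lemma \ref{Dam} is Damerell's theorem \cite{Dam} in our setting.

The classification theorems for graphs do not carry over. Our structure constants need not be integers, and the numbers that count vertices in a graph can be negative, as they are for quantum $SU(2)$.

\subsection{Definitions}
Following \cite{Liu15}, a {\it Yang-Baxter relation planar algebra} is a subfactor planar algebra \cite{JonPA} generated by its 2-boxes in which, for both shadings, each product $(1\otimes x)(y\otimes1)(1\otimes z)$ of 2-boxes is a linear combination of products $(x'\otimes1)(1\otimes y')(z'\otimes1)$.

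Let $*$ be the coproduct of 2-boxes and $e$ the Jones projection.

\begin{definition}
A subfactor planar algebra $\cP$ is called metric of diameter $d$, if $\cP_{2,+}$ has a basis of mutually orthogonal projections $E_0=e,E_1,\dots,E_d$ such that, for $i<d$, the coproduct $E_1*E_i$ is a linear combination of $E_0,\dots,E_{i+1}$ in which $E_{i+1}$ occurs. We call $E_1$ the generator.
\end{definition}

Every three dimensional 2-box space is metric. Otherwise $e+E_1$ and $e+E_2$ would both be biprojections \cite[Section 4]{Liu16}, and the non-zero element $E_1*E_2$ would be orthogonal to $e$, $E_1$ and $E_2$.

\subsection{Main results}
The following planar algebras are described in Section \ref{examples}.
\begin{itemize}
\item $\cG_n$ is the planar algebra of $\mathbb Z_n$, and $\cD_n$ is that of $\mathbb Z_2\subset\mathbb Z_n\rtimes\mathbb Z_2$.
\item $\cS(d,q)$ comes from the spin $d/2$ representation of $U_q(\mathfrak{sl}_2)$.
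\item $\cO(N,q)$ comes from the spinor representation of $U_q(\mathfrak{so}_N)$ for odd $N$, and of $U_q(\mathfrak{so}_N)\rtimes\mathbb Z_2$ for even $N$.
\end{itemize}
Here, and for tensor products, we mean the planar subalgebra generated by the 2-boxes. We call $(d,q)$ {\it regular} if the quantum $6j$-symbol
$\left\{\begin{smallmatrix} i&j&h\\ d/2&d/2&d/2\end{smallmatrix}\right\}$
is non-zero for all integer spins $i,j,h\leq d$ allowed by the fusion rules. For each $d$, this excludes finitely many $q$.

\begin{theorem}[Classification]\label{main}
The metric Yang-Baxter relation planar algebras with $\dim\cP_{2,+}\geq4$ are exactly the following, where $\ell$ denotes an integer.
\begin{enumerate}
\item $\cS(d,q)$, where $d\geq3$, $(d,q)$ is regular, and either $q\geq1$ or $q=e^{\pi\I/\ell}$ with $\ell\geq2d+3$.
\item $\cO(N,q)$ for $N\geq4$, $N\neq5$, and $\cG_2\otimes\cO(N,q)$ for odd $N\geq5$, where either $q\geq1$ or $q=e^{\pi\I/\ell}$ with $\ell>N$.
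\item $\cG_2\otimes\cS(n,e^{\pi\I/(2n+3)})$ for $n\geq2$, and $\cG_2\otimes TL$ for a Temperley-Lieb planar algebra $TL$ of index greater than $2$.
\item $\cD_n$ for $n\geq6$.
\item $\cG_n$ for $n\geq4$, and the free products $TL*\cG_n$ and $TL*\cC^N$ for $n,N\geq3$, where $TL$ has index at least $2$.
\end{enumerate}
The generator is self-contragredient in cases (1)--(4), and not in case (5).
\end{theorem}

Together with Theorem \ref{Liu}, this classifies the metric Yang-Baxter relation planar algebras of every diameter $d\geq2$. In particular, the two parameters of BMW do not survive beyond diameter two. The examples themselves are known; what is new is the completeness of the list. Non-metric planar algebras, such as the even part of the Haagerup subfactor \cite{LP}, are not covered.

\subsection{Organization of the paper}
Section \ref{prelim} sets up a way of counting in the 3-box space. Section \ref{metric} proves a rigidity theorem and checks the examples. Section \ref{class} solves for the structure constants. Section \ref{pos} determines the admissible $q$ in the spinor case and completes the proof of Theorem \ref{main}. Two computations are deferred to the Appendix.

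\section{Preliminaries}\label{prelim}
Throughout, $\cP$ is a subfactor planar algebra with circle parameter $\delta$ whose two 2-box algebras are commutative. This holds in the metric case, because $E_1$ generates $\cP_{2,+}$ under the coproduct. It implies that $\cP$ is irreducible. We put
$$[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad \{n\}=q^n+q^{-n}.$$

\subsection{Triangles}
Let $E_0=e,\dots,E_d$ be the minimal projections of $\cP_{2,+}$. We also regard them as simple bimodules, of dimension $k_i=tr(E_i)$. The contragredient of $E_i$ is $E_{\bar\imath}$. In the algebra $T=\cP_{3,+}$, with trace $\Tr=\delta^{-1}tr_3$, put
$$e_i=E_i\otimes1,\qquad A_i=\delta\,\bigl(1\otimes\mathcal F(E_i)\bigr),\qquad J=\sum_iA_i,$$
where $\mathcal F$ is the 1-click rotation. Then $A_0=1$, $A_i^*=A_{\bar\imath}$, $A_iJ=k_iJ$, and $\delta^{-2}J$ is a Jones projection. Moreover
$$A_iA_j=\sum_hp_{ij}^hA_h,\qquad p_{ij}^h\geq0,$$
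by the Schur product theorem \cite[Theorem 4.1]{Liu16}. Let $D$ be the span of the $e_i$, and $M$ the span of the $A_i$. For $x\in M$, let $\supp x$ be the set of $h$ such that $A_h$ occurs in $x$. Passing to the dual planar algebra interchanges $D$ and $M$.

We call $e_iA_he_j$ a {\it triangle}. Triangles are mutually orthogonal, and $\|e_iA_he_j\|^2=k_ip_{hj}^i$ for the appropriate direction of $\mathcal F$. A non-zero triangle is called {\it admissible}. Under the identification $T\cong\bigoplus\hom(E_j\otimes E_h,E_i)$, each triangle lies in the summand with its labels.

\begin{lemma}\label{span}
If $\cP$ is a Yang-Baxter relation planar algebra, then $T=DMD=MDM$ as linear spans. Conversely, these equalities imply that the 2-boxes of $\cP$ generate a Yang-Baxter relation planar algebra.
\end{lemma}
\begin{proof}
The relations for the two shadings say that $MDM\subset DMD$ and $DMD\subset MDM$. By \cite[Proposition 3.5]{Liu15}, $D$ and $M$ generate $T$ in a Yang-Baxter relation planar algebra.
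\end{proof}

\subsection{Counting numbers}
Suppose from now on that $T=DMD$, so that the admissible triangles form a basis. We regard the three regions joined by the boxes of $e_iA_he_j$ as {\it points} $x,y,z$, with {\it distances} $\partial(x,y)=j$, $\partial(y,z)=h$ and $\partial(x,z)=i$. The coefficient of $e_iA_he_j$ in $e_iA_re_lA_se_j$ will be called the {\it number of points} $u$ with
$$\partial(x,u)=l,\qquad\partial(y,u)=s,\qquad\partial(u,z)=r.$$
This is a complex number, and we use it only through two rules.
\begin{itemize}
\item[(C1)] Its product with $\|e_iA_he_j\|^2$, called the {\it tetrahedron} on $x,y,z,u$, is invariant under even permutations of the four points and is conjugated by odd ones. It vanishes unless all four faces are admissible.
\item[(C2)] Its sum over $l$ is $p_{rs}^h$. The same holds with $y$ or $z$ in the role of $x$.
\end{itemize}
Indeed, the tetrahedron is a fixed multiple of the closed diagram with one box on each of the six edges. So (C1) follows from sphericality and the $*$-structure. Rule (C2) follows from $\sum_le_l=1$.

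\subsection{Modules}
A {\it module} means an irreducible $T$-module, up to isomorphism. We have $\Tr=\sum_Ww_W\chi_W$, where $\chi_W$ is the character of $W$ and $w_W>0$. We say that $W$ {\it meets level} $i$ if $e_iW\neq0$.

The {\it primary} module $W_0=Te_0$ has weight one. It has the orthogonal basis $A_ie_0\in e_iW_0$, in which $A_h$ acts by the matrix $(p_{hj}^i)$. Both $e_0$ and $J$ vanish on all other modules. Finally,
\begin{equation}\label{nij}
n(i,j):=\dim e_iTe_j=|\supp A_iA_j^*|=\sum_W\dim e_iW\cdot\dim e_jW.
\end{equation}

\section{Metric planar algebras}\label{metric}
For a metric planar algebra, put $A=A_1$, $k=k_1$, $a_i=p_{1i}^i$, $a=a_1$, and
$$R=\sum_ie_{i+1}Ae_i,\qquad F=\sum_ie_iAe_i,\qquad L=\sum_ie_iAe_{i+1}.$$
Then $A_i$ is a polynomial of degree $i$ in $A$. So $A$ has $d+1$ distinct eigenvalues, and $k$ is an eigenvalue only on $W_0$.

\subsection{General theory}
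In this subsection $\cP$ is a metric Yang-Baxter relation planar algebra with self-contragredient generator. Then all $A_i$ are self-adjoint, $A=R+F+L$, and
$$AA_i=b_{i-1}A_{i-1}+a_iA_i+c_{i+1}A_{i+1},\qquad a_i+b_i+c_i=k,\qquad k_ib_i=k_{i+1}c_{i+1}.$$
Here $c_0=b_d=0$, $c_1=1$, and the other $b_i,c_i$ are positive. We call $(a_i,b_i,c_i)_i$ the {\it array}.

Points at distance one are {\it neighbours}. Given neighbours $x,y$, the {\it type} of a point $z$ is $(\partial(x,z),\partial(y,z))$. Types index the triangle basis of $Te_1$. The matrix of $A$ in this basis records how many neighbours of each type a point of a given type has. We name some counting numbers.
\begin{itemize}
\item For $z$ of type $(i,i)$, let $\alpha_i,\lambda_i,\beta_i$ be the numbers of common neighbours of $x,y$ at distance $i-1,i,i+1$ from $z$. Their sum is $a$.
\item For $z$ of type $(i,i+1)$, let $g_i$ be the number of common neighbours of $x,y$ at distance $i$ from $z$. Let $\varepsilon_{i+1}$ be the number of neighbours of $z$ of type $(i+1,i)$.
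\end{itemize}

\begin{theorem}[Rigidity]\label{rigid}
All counting numbers are real, and $\cP$ is determined by its array and the numbers $\varepsilon_i$. Moreover $\dim e_iW\leq1$ for every module $W$ and every $i$.
\end{theorem}
\begin{proof}
Let $z$ have type $(i-1,i)$. The possible types of its neighbours are $(i-2,i-1)$, $(i,i+1)$, and the four elements of $\{i-1,i\}^2$. Rule (C2) gives the first two numbers, and the row and column sums of the remaining $2\times2$ table. So the table is determined by $\varepsilon_i$. Its entry of type $(i-1,i)$ is real by (C1), since interchanging $z$ with that neighbour preserves the labels. Hence all entries are real.

For $z$ of type $(i,i)$, the numbers of neighbours of the off-diagonal types now follow from (C1), and the others from (C2). So $A$, and hence every $A_r$, acts on $Te_1$ by a known real matrix. This gives all tetrahedra with an edge labelled 1. These in turn give the matrix of $A$, and hence of every $A_r$, on each $Te_h$. Thus all tetrahedra are known and real.

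By \cite[Theorem 3.4]{Liu15}, the structure constants of the 2-boxes and the coefficients of the Yang-Baxter relation evaluate all closed diagrams. So they determine $\cP$.

Since the structure constants of $T$ are real, $e_iA_he_j\mapsto e_jA_he_i$ is a linear anti-automorphism. It fixes $e_iTe_i$ pointwise, so this algebra is commutative.
\end{proof}

It follows that the levels met by a module form an interval, and that $R$ and $L$ are non-zero between consecutive levels of it. Expanding words of length two in the triangle basis gives
\begin{gather}
(RL-c_i-\alpha_iF)e_i,\quad (LR-b_i-\beta_iF)e_i,\quad (F^2-a_i-\lambda_iF)e_i\ \in\ \mathbb C\,e_iA_2e_i,\label{quad0}\\
(RF-g_iR)e_i,\quad (FR-(a-g_i)R)e_i\ \in\ \mathbb C\,e_{i+1}A_2e_i.\label{quad1}
\end{gather}
The classification comes from evaluating these relations on the modules that meet level 1.

\subsection{Examples}\label{examples}
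In each case we verify the equalities of Lemma \ref{span}.

\smallskip
(1) The 3-boxes of $\cG_n$ are the functions on triples in $\mathbb Z_n$ with sum zero, and $\cD_n$ consists of the fixed points of inversion. Such a triple is determined up to a common sign by its entries up to sign. So triangles span in both cases. Both planar algebras are self-dual and metric, and $\cD_n$ has the array of the $n$-gon.

\smallskip
(2) Triangles span in a tensor product if and only if they span in both factors. The same is true for a free product. Indeed, if the factors have $x_j$ and $y_j$ dimensional $j$-boxes, then the free product has
$$x_3+y_3+3(x_2-1)(y_2-1)-1$$
dimensional 3-boxes. The same formula counts its admissible triangles in terms of those of the factors. In particular $TL*\cG_n$ and $TL*\cC^N$ have a Yang-Baxter relation. They are metric, with the non-trivial projection of $TL$ placed last.

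If $\cQ$ is metric with self-contragredient generator, $a_i=0$ for $i<d$ and $a_d\neq0$, we call $\cG_2\otimes\cQ$ its {\it double}. The double is metric of diameter $N=2d+1$, its $i$th projection being $(i\bmod2)\otimes E_{\min(i,N-i)}$. All its $a_i$ vanish, and its array determines that of $\cQ$.

\smallskip
(3) The quantum group categories in this example and the next are unitary for the stated $q$ \cite{Wen98,Xu98}. The generating objects are self-dual, so the planar algebras are isomorphic to their duals.

Let $V_n$ be the $(n+1)$-dimensional simple object for $U_q(\mathfrak{sl}_2)$, with $q$ as in Theorem \ref{main}(1). The object $V_d$ gives $\cS(d,q)$, with $E_i=V_{2i}$. By the recoupling formulas \cite{KL}, a triangle has squared norm
$[d+1][2i+1][2j+1][2h+1]\left\{\begin{smallmatrix} i&j&h\\ d/2&d/2&d/2\end{smallmatrix}\right\}^2$. In particular
\begin{equation}\label{su2}
k_i=[2i+1],\qquad k_ib_i=\frac{[2][3][i+1]\bigl([d+1]^2-[i+1]^2\bigr)}{[d][d+2]\{i+1\}},
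\end{equation}
so $\cS(d,q)$ is metric. The fusion rules are multiplicity free, so triangles span when $(d,q)$ is regular. The last term of Racah's sum has strictly largest degree in $q$, so no allowed $6j$-symbol vanishes identically.

\smallskip
(4) Let $q$ be as in Theorem \ref{main}(2), with long roots of squared length 2. The spinor object $S$ gives $\cO(N,q)$. The summands of $S\otimes S$ are the exterior powers $\Lambda^i$ of the vector representation, with $i\leq N$ for even $N$ and $i<N/2$ for odd $N$. Put $\widetilde\cO=\cO(N,q)$ for even $N$, and $\widetilde\cO=\cG_2\otimes\cO(N,q)$ for odd $N$.

By \cite[Section 3]{Wen12}, the projections of $\widetilde\cO$ have traces
$$k_i=\frac{[N]!}{[i]![N-i]!}\,\frac{\{N/2-i\}}{\{N/2\}}\qquad(0\leq i\leq N),$$
and the decomposition of $S^{\otimes3}$ given there shows that its 3-box space has dimension at most $\binom{N+3}{3}$. That decomposition is not truncated when $\ell>N$. Also, $E_1\otimes E_i$ contains no $E_j$ other than $E_{i\pm1}$.

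\begin{lemma}\label{Rogers}
Suppose that $d=N$, that all $A_i$ are self-adjoint with $\supp A_1A_i\subset\{i-1,i+1\}$, and that
$$k_i=\frac{(1-\xi\rho^i)\,(\xi^2;\rho)_i}{(1-\xi)\,\xi^i\,(\rho;\rho)_i}.$$
Suppose also that $\xi^2=\rho^{-N}$, that $\rho^n\neq1$ for $1\leq n\leq N$, and that $\xi\rho^n\neq1$ for $0\leq n\leq N$. Then the admissible triangles are the $\binom{N+3}3$ triangles with labels $(x+y,y+z,z+x)$, where $x,y,z\geq0$ are integers and $x+y+z\leq N$.
\end{lemma}
\begin{proof}
The equations $b_i+c_i=k$ and $k_ib_i=k_{i+1}c_{i+1}$ give
$$c_i=b_{N-i}=\frac{k\xi(1-\rho^i)}{(1+\xi)(1-\xi\rho^i)}.$$
So $A_NA_i=A_{N-i}$. Up to scaling, $A_i$ is the continuous $q$-ultraspherical polynomial $C_i(\,\cdot\,;\xi|\rho)$ in $A_1$.

Rogers' formula \cite[(8.5.1)]{GR} expands $C_iC_j$ in the $C_{i+j-2s}$, $0\leq s\leq\min(i,j)$. Each coefficient is a quotient of products of factors $1-\rho^n$, $1-\xi^2\rho^{n-1}$ with $1\leq n\leq i+j$, and $1-\xi\rho^n$ with $0\leq n\leq i+j$. None of these vanishes when $i+j\leq N$. For $i+j>N$, use $A_iA_j=A_{N-i}A_{N-j}$.
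\end{proof}

The lemma applies to $\widetilde\cO$ with $(\rho,\xi)=(q^2,-q^{-N})$ when $q\neq1$. When $q=1$ the array is that of the $N$-cube, and the conclusion is clear. Hence $\widetilde\cO$ and $\cO(N,q)$ are metric Yang-Baxter relation planar algebras, and $\widetilde\cO$ has the array
\begin{equation}\label{qcube}
a_i=0,\qquad c_i=b_{N-i}=[i]\,\frac{\{N/2-1\}}{\{N/2-i\}}.
\end{equation}

\smallskip
(5) Let $N=2n+1$ and $q=e^{\pi\I/(N+2)}$. The projections of $\cG_2\otimes\cS(n,q)$ obey the fusion rules of $SU(2)$ at level $N$. In that order $k_i=[i+1]$, and Lemma \ref{Rogers} applies with $(\rho,\xi)=(-q,q)$. Every triangle allowed by the fusion rules is therefore admissible. So $\cG_2\otimes\cS(n,q)$ is a metric Yang-Baxter relation planar algebra. It is the double of $\cS(n,q)$ taken with the generator $V_{2n}$.

\section{Classifications}\label{class}
In this section $\cP$ is a metric Yang-Baxter relation planar algebra. In the first two subsections, $d\geq3$.

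\subsection{The generator is self-contragredient and $a=0$}

\begin{theorem}\label{zero}
If $\bar1=1$ and $a=0$, then $\cP$ is one of the planar algebras in (1)--(4) of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Since $n(1,1)=2$, exactly one non-primary module $W$ meets level 1. By \eqref{nij} and Theorem \ref{rigid}, $n(i,1)\leq2$, so $a_i=0$ for $i<d$. By (C2), $\varepsilon_i=c_i-c_{i-1}$, so $\cP$ is determined by its array. If $a_d\neq0$, we pass to the double. It thus suffices to find the arrays with all $a_i=0$ and diameter $N\geq3$, and to observe that for odd $N$ they belong to doubles of our examples.

Now $W$ meets exactly the levels $1,\dots,N-1$. Hence
\begin{equation}\label{kik}
k_i\geq1+w_W=k\qquad(0<i<N).
\end{equation}
Take $0\neq v\in e_1W$ and put $u_i=e_iA_{i-1}v$. Since $Jv=0$, we have $A_iv=u_{i+1}-u_{i-1}$. The recurrence for $AA_i$ then gives $Ru_{i-1}=c_{i-1}u_i$ and $Lu_i=b_iu_{i-1}$.

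Write $(x,y,z)=(c_{i-1},c_i,c_{i+1})$, where $2\leq i<N$. At level $i$, the pair $(RL,LR)$ acts by $(y(k-x),(k-y)z)$ on $W_0$, and by $(x(k-y),y(k-z))$ on $W$. By \eqref{quad0}, these pairs become proportional after subtracting $(y,k-y)$. This says that
$$(k-z)\bigl(y(y-x-1)+x(k-y)\bigr)=x(k-y)(k-1-y).$$
By induction, with $\kappa=(c_2-2)/(k-c_2)$,
\begin{equation}\label{mob0}
c_{i+1}-c_i-1=\kappa c_i(k-c_{i+1})\qquad(0\leq i<N).
\end{equation}
In particular $c_{N-1}=k-1$. If $N=3$, then $e+E_2$ is a biprojection of trace $k+1>2$. So $k+1$ is a Jones index, and the array is that of $\cG_2\otimes TL$. Assume $N\geq4$.

{\it Case $k<2$.} Let $X$ be the generating bimodule of $\cP$. The fusion graph of $E_1$ containing $X$ has norm $k<2$ and a loop at $X$. By the classification of such graphs \cite{GHJ}, it is a tadpole, and $k=2\cos\omega$ with $\omega=\pi/\ell$ and $\ell$ odd. The fusion graph of $E_1$ containing $E_0$ has the same norm, so it is a path or a tadpole beginning at $E_0$. Therefore $k_i=\sin((i+1)\omega)/\sin\omega$ and $N\leq\ell-2$. Since all $a_i$ vanish,
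$$0=\sum_i(-1)^{N-i}k_i=\frac{\sin((N+\frac32)\omega)+(-1)^N\sin\frac\omega2}{2\cos\frac\omega2\,\sin\omega}.$$
So $N=\ell-2$, and we have the array of Example (5).

{\it Case $k=2$.} Suppose that $c_{i-1}=1$ and $i<N$. Then $(RL-c_i)e_i$ vanishes on $W_0$. Being a multiple of a triangle, it is zero. On $W$ this reads $2-c_i=c_i$. So $c_i=1$ for $0<i<N$, which is the array of the $2N$-gon.

{\it Case $k>2$.} Put $\varphi(x)=(1+(1+\kappa k)x)/(1+\kappa x)$. Its determinant is
$$1+\kappa(k-1)=\frac{(c_2-1)(k-2)}{k-c_2}.$$
As $\kappa>-1$, it has no pole in $[0,1]$. If $c_2\leq1$, then $\varphi$ preserves $[0,1]$, and \eqref{mob0} contradicts $c_N=k$. So $c_2>1$, and $\varphi$ is an increasing bijection from $[0,k-1]$ to $[1,k]$. It satisfies $\varphi(k-\varphi(x))=k-x$.

Let $i$ be least with $c_i>k-1$. Then $i\geq2$ and $c_0<\dots<c_i$. Put $c'_j=k-c_{i-j}$. We have $c'_0<c_1$ and $c'_{j+1}=\varphi(c'_j)$, so $c'_j<c_{j+1}$ for $j<i$. Hence
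$$k_i=\frac{c'_1\cdots c'_i}{c_1\cdots c_i}<c'_i=k.$$
By \eqref{kik}, $i=N$. So the $c_j$ increase from $0$ to $k$, and $c_{N-j}=k-c_j$.

In the variable $y=x-k/2$, the map $\varphi$ becomes $y\mapsto(y+B)/(1+Cy)$, with $B>0$ and $BC<1$. Write $BC=\tanh^2h$, where $h\geq0$, or $h=\I\omega$ with $0<\omega<\pi/2$. By the addition formula, $c_j-k/2$ is proportional to $\tanh((j-N/2)h)$, or to $j-N/2$ if $h=0$. In the imaginary case, monotonicity forces $N\omega<\pi$. The conditions $c_0=0$ and $c_1=1$ now give \eqref{qcube} with $q=e^h$.

Finally, $\pi/\omega$ is an integer by Theorem \ref{positivity} below, whose proof uses only Sections \ref{prelim} and \ref{metric}.
\end{proof}

\subsection{The generator is self-contragredient and $a>0$}
For an eigenvalue $\theta$ of $A$ with spectral projection $f_\theta$, define $\sigma_i\in[-1,1]$ by $A_if_\theta=k_i\sigma_if_\theta$. Then $f_\theta$ is a positive multiple of $\sum\sigma_iA_i$.

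Put $\Phi=e_1Ae_1$. Since $n(1,1)=3$, exactly three modules meet level 1. On $W_0$, $\Phi$ acts by $a$. We call the other two $W_r$ and $W_s$, where $r$ and $s$ are the eigenvalues of $\Phi$ at level 1.

\begin{lemma}\label{modules}
Both $W_r$ and $W_s$ meet the levels $1,\dots,d-1$, and $a_i\neq0$ for $0<i<d$. Exactly one of them meets level $d$ if $a_d\neq0$, and neither does if $a_d=0$. If $W_\eta$ does not meet level $d$, then $-1-b_1/(1+\eta)$ is an eigenvalue of $A$ different from $k$.
\end{lemma}
\begin{proof}
For a unit vector $v\in e_1W_\eta$, we have $\langle A_2v,v\rangle=-1-\eta$, because $Jv=0$. So $\|f_\theta v\|^2$ is a positive multiple of
\begin{equation}\label{ftheta}
1+\eta\sigma_1-(1+\eta)\sigma_2=\frac{(k-\theta)\bigl((1+\eta)(1+\theta)+b_1\bigr)}{kb_1}.
\end{equation}
This vanishes for at most two eigenvalues. Hence $\dim W_\eta\geq d-1$, and it vanishes for exactly two when equality holds. The rest follows from \eqref{nij}.
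\end{proof}

Put $\mu=g_1$ and $P(z)=(z-r)(z-s)$. Let $d'=d$ if $a_d\neq0$, and $d'=d-1$ otherwise. In the latter case $g_{d-1}=a$, since the type $(d,d)$ is not admissible.

When a level $i$ is fixed, we drop the subscript from $\alpha,\beta,\lambda,b,c$, and write
$$u=g_{i-1},\qquad w=g_i,\qquad x=a-w.$$
Let $v_i^-,v_i^0,v_i^+$ be the triangles in $e_iTe_1$ of types $(i,i-1),(i,i),(i,i+1)$. By definition,
\begin{equation}\label{CAB}
v^-\Phi=uv^-+\alpha v^0,\qquad v^0\Phi=(a-u)v^-+\lambda v^0+wv^+,\qquad v^+\Phi=\beta v^0+xv^+.
\end{equation}
By (C1), $a_i\alpha=c(a-u)$ and $a_i\beta=bw$. For $0<i<d$, the matrix \eqref{CAB} has eigenvalues $a,r,s$. Comparing characteristic polynomials gives
\begin{equation}\label{ab}
\lambda=r+s+w-u,\qquad\alpha(u-x)=P(u),\qquad\beta(x-u)=P(x).
\end{equation}

The triangle $v_i^-$ is a multiple of $R^{i-1}e_1$, so for $0<i<d$ it is non-zero on all three modules. Since $\Tr\Phi=0$, the element $\Phi$ is not a scalar. Therefore $\alpha_i\neq0$ for $0<i<d$. In particular $\mu\neq a$, and the equations at level 1 give
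\begin{equation}\label{one}
rs=\mu-a,\qquad\beta_1=\frac{b_1\mu}{a}=-(1+r)(1+s),\qquad P(a)=k\mu.
\end{equation}

\begin{lemma}\label{local}
For $1\leq i\leq d'$ we have $\alpha_i\neq0$. Put $t_0=0$, $t_i=c_i/\alpha_i$ and $\tau_i=t_i-t_{i-1}$. Then left multiplication by $F$ on $e_iTe_1$ equals right multiplication by $a_i+\tau_i(\Phi-a)$. Moreover
\begin{align}
g_i=\mu t_i,\qquad\varepsilon_{i+1}&=c_{i+1}-c_i-\tau_ig_i&&(0<i<d),\label{gt}\\
(a_i-g_i)\tau_{i+1}&=(a_{i+1}-a+g_i)\tau_i&&(0<i<d').\label{E1}
\end{align}
If $W_s$ meets level $d$, then $s\neq a$ and $\alpha_d=g_{d-1}-s$, and $g_d:=\mu t_d$ equals $a-r$.
\end{lemma}
\begin{proof}
The recurrence for the $A_j$ gives
$$Rv_{i-1}^-=c_{i-1}v_i^-,\qquad Rv_{i-1}^0+Fv_i^-=a_{i-1}v_i^-+c_iv_i^0.$$
Substitute $v_j^0=v_j^-(\Phi-g_{j-1})/\alpha_j$ and use $a_j=t_j(a-g_{j-1})$. We obtain $Fv_i^-=v_i^-(a_i+\tau_i(\Phi-a))$, whenever $\alpha_i\neq0$. This proves the claim on $F$, since $v_i^-$ is non-zero on each module meeting the levels 1 and $i$.

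Let $0<i<d$. The coefficient of $v_i^+$ in $Fv_i^0$ is $\tau_ig_i$. The coefficient of $v_{i+1}^-$ in $Rv_i^0$ is $t_i(g_i-g_{i-1})$. They count the neighbours of type $(i,i)$ of a point of type $(i,i+1)$ and $(i+1,i)$ respectively. So they are equal, by (C1) and reality. Hence $t_ig_{i-1}=t_{i-1}g_i$. Together with (C2), this gives \eqref{gt}.

Suppose that $W_s$ meets level $d$. The $2\times2$ matrix \eqref{CAB} at level $d$ has eigenvalues $a$ and $s$, so $s=g_{d-1}-\alpha_d$. If $\alpha_d=0$, then $g_{d-1}=a=s$. Then $\mu=0$ by \eqref{one}, and $g_{d-1}=0$, a contradiction. So $\alpha_d\neq0$. The matrix is diagonalizable and not scalar, so $s\neq a$. Finally $k=c_d+a_d=t_d(a-s)$, and \eqref{one} gives $\mu t_d=a-r$.

For \eqref{E1}, evaluate \eqref{quad1} on $W_0$ and on a module $W_\eta$ that meets level $i+1$ and has $\eta\neq a$.
\end{proof}

Let $2\leq i<d$, and write $t=t_i$, $t'=t_{i-1}$ and $\tau=\tau_i$. By the lemma, a point of type $(i,i)$ has $\tau\beta$ neighbours of type $(i,i+1)$, and so as many of type $(i+1,i)$. Hence $LRv^-=c(bv^-+\tau\beta v^0+\varepsilon_{i+1}v^+)$. In the basis $v^-,v^0,v^+$, we find
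\begin{equation}\label{XY}
\begin{aligned}
X&:=(LR-b-\beta F)v^-=\bigl(b(c-1-u),\ \tau(t-1)\alpha\beta,\ c\,\varepsilon_{i+1}\bigr),\\
Y&:=(F^2-a_i-\lambda F)v^-=\bigl((a-u)H,\ \tau\alpha K,\ \tau^2\alpha w\bigr),
\end{aligned}
\end{equation}
where
$$H=t'^2(a-u)+\tau^2\alpha-\lambda t'-t,\qquad K=t'(2a-u-w)+(\tau-1)\lambda.$$
By \eqref{quad0}, $X$ and $Y$ are linearly dependent.

Suppose that $\mu\neq0$. Then $t=w/\mu$, $t'=u/\mu$ and $b=(a-u)\beta/\mu$. If also $\tau\neq0$, two minors of \eqref{XY} give
\begin{align}
(c-1-u)K&=(w-\mu)H,\label{minorA}\\
\varepsilon_{i+1}K&=\tau^2\beta(w-\mu).\label{minorB}
\end{align}
For $\mu\neq0$, the same computation applies to $X'=(RL-c-\alpha F)v^+$ and $Y'=(F^2-a_i-\lambda F)v^+$, in the basis $v^+,v^0,v^-$. It gives the same formulas after the substitution
$$(u,w,\alpha,\beta,b,c,\varepsilon_{i+1})\mapsto(x,a-u,\beta,\alpha,c,b,\varepsilon_i),$$
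which fixes $\tau$ and $\lambda$. We call these the {\it mirror} formulas.

\begin{lemma}\label{nondeg}
We have $\mu\neq0$, $g_2\neq\mu$, $g_2\neq a$ and $a\neq2\mu$.
\end{lemma}
\begin{proof}
See Appendix \ref{app1}.
\end{proof}

By \eqref{one}, $r,s\notin\{0,-1,a\}$. Also $r\neq s$, since $v^-$ is cyclic for the diagonalizable matrix \eqref{CAB}. Put
$$\kappa=\frac{g_2-2\mu}{\mu(a-g_2)},\qquad\varphi(z)=\frac{\mu+(1+\kappa a)z}{1+\kappa z},\qquad Q(z)=\kappa z^2+2z+rs.$$
The determinant of $\varphi$ is
$$1-\kappa rs=\frac{(g_2-\mu)(a-2\mu)}{\mu(a-g_2)}\neq0.$$
With $z=g_{i+1}$, equation \eqref{E1} reads $w(a-\mu-u)(z-w)=(z-\mu)(a-w)(w-u)$. If $w=\varphi(u)$, then $a-\mu-u=(a-w)(1+\kappa u)$, and the equation becomes
$$u(a-w)\bigl(z(1+\kappa w)-\mu-(1+\kappa a)w\bigr)=0.$$
Here $u(a-w)\neq0$ for $2\leq i<d'$. Therefore
\begin{equation}\label{orbit}
g_i=\varphi^i(0)\qquad(0\leq i\leq d').
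\end{equation}
These numbers are distinct, because $g_i\neq0$ for $i>0$. We also record that
\begin{equation}\label{phi}
\varphi(a-\varphi(z))=a-z,\qquad z+\varphi(z)-a=\frac{Q(z)}{1+\kappa z}.
\end{equation}
With \eqref{ab}, this gives
\begin{equation}\label{aQ}
\alpha Q(u)=(1+\kappa u)P(u),\qquad\beta Q(x)=(1+\kappa x)P(x).
\end{equation}
If $a_d=0$, then $g_{d-1}=a$, and so $g_{d-1-i}=a-g_i$ for all $i$.

\begin{lemma}[Dichotomy]\label{dichotomy}
One of the following holds.
\begin{itemize}
\item[(I)] $r+s=a$ and $\kappa a^2+a+2\mu=0$.
\item[(II)] After interchanging $r$ and $s$ if necessary, $\kappa r+s+2=0$, the module $W_s$ does not meet level $d$, and
\begin{equation}\label{LT}
\alpha_2(\kappa\mu-s)=(1+\kappa\mu)(\mu-s).
\end{equation}
Moreover $r=g_{d/2-1}$, if $a_d=0$ and $d$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app2}.
\end{proof}

\begin{proposition}\label{podles}
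In case (I), $\cP\cong\cS(d,q)$, with $(d,q)$ as in Theorem \ref{main}(1).
\end{proposition}
\begin{proof}
Since $k>1$, we can write $k=[3]$, where $q\geq1$, or $q=e^{\I\omega}$ with $0<\omega<\pi/4$. By \eqref{one} and (I),
$$a=-\mu\{2\},\qquad P(z)=k\mu-z(a-z),\qquad\kappa\mu=\frac{(q-q^{-1})^2}{\{2\}^2}.$$
So \eqref{orbit} gives $\{i+1\}\neq0$ and
$$g_i=\mu\{2\}\frac{[i]}{\{i+1\}},\qquad a-g_i=-\mu\{2\}\frac{[i+2]}{\{i+1\}}\qquad(i\leq d').$$
By \eqref{ab} and the last part of Lemma \ref{local},
$$[2i+1]\,b_i=\frac{[2i+2]P(g_i)}{[2]\mu}=[2i+3]\,c_{i+1}\qquad(i<d').$$
Hence $k_i=[2i+1]$ for $i\leq d'$. These are positive, so $(2d'+1)\omega<\pi$ when $q$ is not real. In particular $[d+1]\neq0$, so $g_{d-1}\neq a$ and $d'=d$. Now $g_d\in\{a-r,a-s\}=\{r,s\}$. The equation $P(g_d)=0$ determines $\mu$, and substitution gives \eqref{su2}.

Since $k^2=1+k+k_2$, we have $E_1\otimes E_1=E_0\oplus E_1\oplus E_2$. The triangle $\Phi$ is a rotation invariant trivalent vertex on $E_1$. By \cite[Theorem A]{MPS}, a non-degenerate trivalent category with loop value $[3]\neq-1$, whose space of diagrams with four boundary points has dimension at most three, is $SO(3)_q$. So $\Phi$ generates $SO(3)_q$.

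If $q$ is not real and $\pi/\omega\notin\mathbb Z$, then this category contains $V_{2n}$ for the least $n$ with $2n+1>\pi/\omega$. Its dimension is negative, which is impossible. So $\ell=\pi/\omega$ is an integer greater than $2d+1$. Since $\{d+1\}\neq0$, we have $\ell\geq2d+3$.

By induction and comparison of dimensions, $E_i\cong V_{2i}$. So whenever $V_{2h}\subset V_{2i}\otimes V_{2j}$, the corresponding summand of $T$ is non-zero, and $p_{ij}^h\neq0$. As $\cS(d,q)$ has the same array, $(d,q)$ is regular.

In both planar algebras, $\lambda_1/a$ is the normalized tetrahedron of $SO(3)_q$. So they have the same $\beta_1=a-1-\lambda_1$, the same $\mu$, and the same $g_i=\mu a_i/(a-g_{i-1})$. By \eqref{gt} they have the same $\varepsilon_i$. Theorem \ref{rigid} completes the proof.
\end{proof}

\begin{proposition}\label{tail}
In case (II), the dual of $\cP$ is metric, with self-contragredient generator and $a=0$.
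\end{proposition}
\begin{proof}
By Lemma \ref{modules}, $\theta=-1-b_1/(1+s)$ is an eigenvalue different from $k$. By \eqref{one} and \eqref{ftheta},
$$\sigma_1=\frac r{a-r},\qquad\sigma_2=\frac{\mu-r}{(a-r)(1+s)},\qquad1+\sigma_2=\frac{(2+s)a-2r}{(a-r)(1+s)}.$$
The last numerator equals $-r(2+\kappa a)=-rt_2(1+\kappa\mu)$, which is non-zero. Put $\rho_1=r$ and $\rho_2=c_2\sigma_1/(1+\sigma_2)\neq0$. For $h=1,2$, let
$$z_h=e_1Ae_h-\rho_h(e_0A_he_h+e_h).$$
For two points at distance $h$, this is the sum of their common neighbours minus $\rho_h$ times the two points. Expanding $f_\theta$ in the $A_j$, we find that $\|f_\theta z_1\|^2$ and $\|f_\theta z_2\|^2$ are positive multiples of
$$1+\lambda_1\sigma_1+\beta_1\sigma_2-2\rho_1\sigma_1\qquad\text{and}\qquad1+\mu\sigma_1+(c_2-1-\mu)\sigma_2-2\rho_2\sigma_1.$$
The first is zero, by \eqref{one} and $\lambda_1=r+s+\mu$. The second, multiplied by $(1+\sigma_2)(a-r)^2(1+s)^2$, is
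$$\bigl(\mu-r(2+s)\bigr)\Bigl(c_2\bigl((2+s)\mu+rs\bigr)-\bigl((2+s)a-2r\bigr)(\mu-s)\Bigr).$$
Its last factor vanishes, as one sees on multiplying \eqref{LT} by $-rt_2$. So $f_\theta z_h=0$ for $h=1,2$. By (C1), these equations say that $B=\sum\sigma_ie_i$ satisfies
\begin{equation}\label{ABA}
ABA=\theta B+\rho_1(AB+BA)+\rho_2(A_2B+BA_2).
\end{equation}
In particular,
\begin{equation}\label{cos}
(g_i-r)\sigma_i=-(a-g_i-r)\sigma_{i+1},\qquad c_2\sigma_i=\rho_2(\sigma_{i-1}+\sigma_{i+1}).
\end{equation}

We claim that $\sigma_i\neq1$ for $i>0$. If $\sigma_i=1$, then $\sigma_h=1$ for all $h\in\supp A_i^2$. As $\sigma_1\neq1$, this forces $a_i=0$, so $i=d$ and $a-g_j=g_{d-1-j}$. Note that $\varphi(r)=a-r$, since $Q(r)=0$.
\begin{itemize}
\item Let $d$ be odd. Then no $g_j$ equals $r$, for otherwise $g_{j+1}=g_{d-1-j}$ and $d=2j+2$. Multiplying the first equations in \eqref{cos} gives $\sigma_d=-1$.
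\item Let $d$ be even. Then $r=g_{d/2-1}$, so $\sigma_{d/2}=0$. The second equation in \eqref{cos} gives $\sigma_d=-\sigma_0=-1$.
\end{itemize}
This proves the claim, and so $e_0$ is a polynomial in $B$.

Join two eigenvalues $\theta',\theta''$ when $f_{\theta'}Bf_{\theta''}\neq0$, allowing loops. Up to scalars, these elements are triangles of the dual planar algebra. So this graph describes the coproduct with $f_\theta$ in the dual. It is connected, since $f_{\theta'}e_0f_k\neq0$ for every $\theta'$. The only neighbour of $k$ is $\theta$. By \eqref{ABA}, the neighbours of any vertex are roots of a quadratic polynomial with leading coefficient $\rho_2/c_2$.

So the graph is a path starting with $k,\theta$, with a loop at most at its last vertex. Since $d\geq3$, there is no loop at $\theta$. Finally, $B$ is self-adjoint.
\end{proof}

\subsection{The generator is non-self-contragredient}\label{directed}
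Put $m=\bar1\geq2$ and $g=m+1$. Then $g$ is the least $n>0$ with $0\in\supp A^n$. By (C1), a word $e_{i_n}Ae_{i_{n-1}}\cdots Ae_{i_0}$ of length $n$ is a combination of triangles $e_{i_n}A_he_{i_0}$ with $h\in\supp A^n$. Hence
\begin{equation}\label{word}
\text{every word of length $n$, $0<n<g$, has trace zero.}
\end{equation}

\begin{lemma}\label{Dam}
We have $\bar\imath=g-i$ for $0<i<g$. Either $d=m$, or $\cP=TL*\cQ$, where $\cQ$ is a metric Yang-Baxter relation planar algebra of diameter $m$ with $\bar1=m$.
\end{lemma}
\begin{proof}
Since $0\in\supp A^iA^{g-i}$, there is $j$ with $0<j\leq i$ and $\bar\jmath\leq g-i$. By minimality $j+\bar\jmath\geq g$. So $j=i$ and $\bar\imath=g-i$.

Suppose that $d\geq g$. The support of the self-adjoint element $AA^*=AA_m$ lies in $[0,g]$ and contains $g$. So $\bar g=g$. Then $\supp A^*A_g\subset\supp A^{*2}A\subset[0,g]$, and taking adjoints shows that $d=g$.

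For $j<g$, we have $j\in\supp AA_g$ if and only if $g\in\supp AA_{\bar\jmath}$, that is, $j=1$. Thus $AA_g=xA+yA_g$ with $x>0$, and $1\notin\supp A_2A_g$. Computing the coefficient of $A$ in $A^2A_g$ in two ways gives $xa+yx=ax$. So $y=0$.

Consequently $A_iA_g=k_gA_i$ for $0<i<g$, and $e+E_g$ is a biprojection. Each $E_i$ lies under this biprojection or absorbs it in the coproduct. A planar algebra generated by 2-boxes of these two kinds is the free product of the two intermediate planar algebras, and both are generated by 2-boxes \cite[Section 2]{Liu16}. The first is Temperley-Lieb. The second is metric of diameter $m$, and it has a Yang-Baxter relation by Example (2).
\end{proof}

From now on $d=m$. Then $n(m,1)=|\supp A^2|$, which is 1 if $a=0$ and 2 if $a>0$.

\begin{proposition}\label{cyclic}
If $a=0$, then $\cP\cong\cG_g$.
\end{proposition}
\begin{proof}
If $AA^*$ is a scalar, then $k=1$. In that case the $A_i$ form the group $\mathbb Z_g$ and $\delta^2=g$, so $\cP\cong\cG_g$.

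Otherwise $e_1Ae_l\neq0$ for some $l\geq2$. Let $s\geq1$ be largest such that $L_i:=e_iAe_{i+s}\neq0$ for some $i\geq1$. For $1\leq i<m-s$, the component of $AA^*=A^*A$ between the levels $i$ and $i+s+1$ is
$$L_iR^*=R^*L_{i+1}.$$
Evaluating on $W_0$, we see that $L_i\neq0$ for all $1\leq i\leq m-s$.

Since $\supp A^2=\{2\}$, the words $RL_i$ and $L_{i+1}R$ are non-zero multiples of the same triangle. Therefore, for every module $W$, the number $\chi_W(R^sL_i)$ is a non-zero multiple of $\chi_W(R^sL_{i+1})$.

By \eqref{word}, $\Tr(R^sL_1)=0$, while $\chi_{W_0}(R^sL_1)>0$. So $\chi_W(R^sL_1)\neq0$ for some non-primary $W$. Then also $\chi_W(R^sL_{m-s})\neq0$, and $W$ meets the levels 1 and $m$. This contradicts $n(m,1)=1$.
\end{proof}

\begin{proposition}\label{girth}
If $a>0$, then $d=2$.
\end{proposition}
\begin{proof}
Suppose that $m\geq3$.

{\it Step 1.} Let $a_i\neq0$. Then $Fe_i$ has the non-zero eigenvalue $a_i$ on $W_0$, and $\Tr(F^je_i)=0$ for $0<j<g$. Since the weights $w_W$ are positive, the Vandermonde determinant shows that $Fe_i$ has at least $g$ distinct non-zero eigenvalues. But $n(i,i)\leq g$. So exactly $g$ modules meet level $i$, each in dimension one, and $F$ acts there by distinct non-zero scalars.

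Give each of these scalars the weight $w_W$ of its module, and give $0$ the weight $-k_i$. We obtain a signed measure on $g+1$ {\it nodes} that annihilates all polynomials of degree less than $g$. Such a measure is determined by its nodes, up to a factor.

{\it Step 2.} Exactly one non-primary module $W_*$ meets the levels 1 and $m$. Let $\eta\neq a$ be its eigenvalue of $F$ at level 1. The space $e_mTe_1$ is spanned by $R^{m-1}e_1$ and $e_mJe_1$, so $R^{m-1}e_1\neq0$ on $W_*$. Hence the words $R^{i-1}e_1$ and $R^{i-1}Fe_1$ are independent, which forces $e_iA_ie_1\neq0$. So $a_i\neq0$, and Step 1 applies to all $1\leq i\leq m$.

If $R$ vanishes on $e_jW$, then $\bigoplus_{i\leq j}e_iW$ is invariant under $D$ and $A$, hence under $T$. So the levels met by any module form an interval along which $R$ is non-zero.

Since $n(1,1)=g$, we have $p_{21}^1\neq0$. So $\supp AA_2=\{1,2,3\}$ and $n(m-1,1)=3$. Thus three modules meet all the levels $1,\dots,m-1$. For $0<i<m$, the words $R^{i-1}F^je_1$, $j=0,1,2$, are therefore independent. This gives $p_{1,i+1}^i\neq0$, that is, $Le_{i+1}\neq0$. Moreover $n(i+1,i)\geq3$ for $0<i<m$; for the last value, use $n(m,m-1)=n(2,1)$.

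{\it Step 3.} Fix $0<i<m$. The three words $Re_i$, $RFe_i$ and $FRe_i$ lie in the span of two triangles. So there is a non-constant affine map $\psi$ that takes the eigenvalue of $F$ at level $i$ to its eigenvalue at level $i+1$, on every module meeting both. We claim that $\psi(0)=0$.

Words of length two from a level to itself lie in the span of $F$ and $F^2$. So $LRe_i=p(F)e_i$ and $RLe_{i+1}=\tilde p(F)e_{i+1}$, for non-zero polynomials $p,\tilde p$ of degree at most two that vanish at $0$. As three modules meet both levels, $p=\tilde p\circ\psi$.

Suppose that $\psi(0)\neq0$. A module whose last level is $i$ has as its eigenvalue the non-zero root $\psi^{-1}(0)$ of $p$. A module whose first level is $i+1$ has as its eigenvalue the non-zero root $\psi(0)$ of $\tilde p$. Both exist, because $n(i+1,i)<g$. So $\psi$ maps the nodes of level $i$ onto those of level $i+1$. The two measures agree at the node of $W_0$, so $\psi$ preserves all weights. But the node $0$ has negative weight, and its image has positive weight. This proves the claim.

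{\it Step 4.} By Step 3, $F$ acts on $e_iW_*$ by $\eta a_i/a$. On $W_*$, the normal operator $A$ has a cyclic vector. So it has each of the $m$ eigenvalues other than $k$ exactly once. Comparing its traces on $W_*$ and $W_0$ gives
\begin{equation}\label{tr}
(a-\eta)(a_1+\dots+a_m)=ak.
\end{equation}
Let $\nu$ be the coefficient of the triangle $Re_1$ in $RFe_1$. Its coefficient in $FRe_1=(a_2/a)RFe_1$ is $a-\nu$. So $\nu=a^2/(a_1+a_2)$.

Put $B=e_mA^*e_1$ and $B'=e_mA_2^*e_1$, and write $BF=\lambda B+\nu'B'$. On $W_0$, the elements $B$ and $B'$ are in the ratio $a:(k-a)$. On $W_*$, we have $B'=-B$. Hence $a^2=\lambda a+\nu'(k-a)$ and $\eta=\lambda-\nu'$, so that $a-\eta=k\nu'/a$.

Consider the tetrahedron on points $x_1,\dots,x_4$ with $\partial(x_i,x_j)=1$ for all $i<j$. Up to conjugation, changing $\partial(x_1,x_4)$ to 2 gives $k(k-a)\nu$, and changing $\partial(x_1,x_3)$ to 2 gives $k(k-a)\nu'$. By (C2), each changed tetrahedron equals $ka^2$ minus the original one. As $\nu$ is real, $\nu'=\nu$. Now \eqref{tr} reads $a_1+\dots+a_m=a_1+a_2$, which contradicts $a_3>0$.
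\end{proof}

\section{Positivity}\label{pos}
The array \eqref{qcube} is positive for every $q=e^{\I\omega}$ with $0<\omega<\pi/N$. To restrict $\omega$, we have to use higher box spaces.

\begin{theorem}[Positivity]\label{positivity}
Suppose that a metric Yang-Baxter relation planar algebra $\cP$ has the array \eqref{qcube}, where $N\geq4$, $q=e^{\I\omega}$ and $0<\omega<\pi/N$. Then $\ell=\pi/\omega$ is an integer.
\end{theorem}
\begin{proof}
Treat $v=q^{1/4}$ as a variable. Let $\mathbb K$ be the ring of rational functions of $v$ that are regular at $v_0=e^{\I\omega/4}$. For real $v>1$, let $\widetilde\cO_v$ be the planar algebra of Example (4).

By Lemma \ref{Rogers}, $\cP$ and $\widetilde\cO_v$ have the same admissible triangles. In both, $\varepsilon_i=c_i-c_{i-1}$ by (C2). The procedure of Theorem \ref{rigid} divides only by the $c_i$ and by squared norms of admissible triangles. So it gives counting numbers in $\mathbb K$. Choose elements $A_re_lA_s$ that form a basis of $T$ at $v_0$. The triangles are combinations of these with coefficients in $\mathbb K$.

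Thus the Yang-Baxter relations for both shadings are defined over $\mathbb K$. By \cite[Theorem 3.4]{Liu15}, each closed diagram has an evaluation in $\mathbb K$. It specializes to the value in $\cP$ at $v_0$, and to the value in $\widetilde\cO_v$ for all but finitely many $v>1$. By non-degeneracy, an identity between $\mathbb K$-combinations of diagrams that holds in these $\widetilde\cO_v$ also holds in $\cP$.

The planar algebra $\widetilde\cO_v$ comes from a self-dual object of a ribbon category, namely $S$, tensored with the Ising object when $N$ is odd. Its braiding acts on each $E_i$ by a constant multiple of a power of $v$. So all braidings between tensor powers of $V=E_1$ are $\mathbb K$-combinations of diagrams. In the notation of highest weights, the double braiding acts on
$$V_{(j)}\otimes V=V_{(j+1)}\oplus V_{(j,1)}\oplus V_{(j-1)}$$
by $q^{2j}$, $q^{-2}$ and $q^{-2(j+N-2)}$ respectively.

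Suppose that $\ell\notin\mathbb Z$, and put $n=\lceil\ell\rceil-N+2$. Lagrange interpolation along the path $(1),(2),\dots,(n),(n,1)$ gives an idempotent onto $V_{(n,1)}$. Up to units, its denominators are $[j+1]$ and $[2j+N-2]$ for $j<n$, together with $[n+1]$ and $[n+N-3]$. These do not vanish at $v_0$, since their arguments are integers in $(0,2\ell)$. So the idempotent specializes to $\cP$.

Its trace is a positive multiple of
$$\prod_{\gamma>0}\frac{[(\lambda+\rho,\gamma)]}{[(\rho,\gamma)]},\qquad\lambda=(n,1,0,\dots),$$
where $\gamma$ runs over the positive roots of $\mathfrak{so}_N$ and $\rho$ is their half sum. For $\gamma=\epsilon_1+\epsilon_2$, we have $(\lambda+\rho,\gamma)=\lceil\ell\rceil\in(\ell,2\ell)$. All other arguments lie in $(0,\ell)$. So the trace is negative, which is impossible in a subfactor planar algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
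By Section \ref{examples}, all the listed planar algebras are metric and have a Yang-Baxter relation. Conversely, let $\cP$ be such a planar algebra with $d\geq3$.

Suppose that the generator is self-contragredient. If $a=0$, apply Theorem \ref{zero}. If $a>0$, apply Lemma \ref{dichotomy}. Case (I) is Proposition \ref{podles}. In case (II), Proposition \ref{tail} and Theorem \ref{zero} place the dual of $\cP$ in (1)--(4). Each of these is isomorphic to its dual, so $\cP$ is in the list.

Suppose that the generator is not self-contragredient. By Lemma \ref{Dam}, $\cP$ is $\cQ$ or $TL*\cQ$, where $\cQ$ has diameter $m$. By Propositions \ref{cyclic} and \ref{girth}, either $\cQ\cong\cG_g$, or $\cQ$ has three dimensional 2-boxes. In the latter case $\cQ\cong\cC^N$ by Theorem \ref{Liu}. Since $\cC^2=\cG_3$, this gives (5).
\end{proof}

\appendix
\section{Proofs of Lemmas}

\subsection{Proof of Lemma \ref{nondeg}}\label{app1}
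We work at level $i=2$, where $u=\mu$, $t'=1$ and $\varepsilon_2=c_2-1-\mu$.

\smallskip
{\it Suppose that $\mu=0$.} Then all $g_j$ vanish, so $a_d\neq0$. By \eqref{one}, $\{r,s\}=\{a,-1\}$. By \eqref{ab} and Lemma \ref{local}, $\alpha_j=1$ for all $j\geq1$. So $t_j=c_j$ and $a_j=ac_j$, and \eqref{E1} becomes
$$c_j(c_{j+1}-c_j)=(c_{j+1}-1)(c_j-c_{j-1}).$$
With $\tau=c_2-1$, this gives $\varepsilon_3=c_3-c_2=\tau^2$. Therefore
$$X=(b\tau,\ 0,\ c\tau^2),\qquad Y=\bigl(a\tau(\tau-1),\ \tau(2a+(\tau-1)(a-1)),\ 0\bigr).$$
If $\tau\neq0$, dependence forces $Y=0$, so $\tau=1$ and $a=0$, which is false. So $\tau=0$. Then $c_j=1$ for all $j\geq1$, and $k=c_d+a_d=1+a$. This contradicts $b_1>0$.

\smallskip
{\it Suppose that $g_2=\mu$.} Then $\tau=0$, so at level 2 the operator $F$ is the same scalar on $W_0$, $W_r$ and $W_s$. Also $Y=((a-\mu)\beta_1,0,0)\neq0$. By \eqref{quad0}, first $e_2A_2e_2$ and then $RLe_2$ take a common value on these three modules. So $LRe_1$ is a multiple of $e_1$. But the coefficient of $\Phi$ in $LRe_1$ is $\beta_1\neq0$.

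\smallskip
{\it Suppose that $g_2=a$.} Then $d=3$, $a_3=0$, $x=0$ and $\tau=a/\mu-1\notin\{0,-1\}$. By \eqref{ab}, $\beta=\tau$ and $b=\tau^2$. The mirror formulas give
$$X'=\bigl(c(\tau^2-1),\ \tau^2(\tau-1)\alpha,\ \tau^2\varepsilon_2\bigr),\qquad Y'=\bigl(a\tau(\tau^2-1),\ \tau^2(\tau-1)\lambda,\ \mu\tau^4\bigr).$$
If $\tau\neq1$, then $X'=\frac{\alpha}{\mu\tau}Y'$. So $\lambda=\mu\tau$ and $\varepsilon_2=\alpha\tau$, that is, $r+s=0$ and $\alpha=1+\mu$. But \eqref{ab} gives $\alpha=P(\mu)/\mu=\mu-\tau$, so $\tau=-1$, which is false.

Hence $\tau=1$, and the array has $b_2=1$, $c_2=b_1$ and $c_3=k$. So $A_3$ is a unitary that interchanges $e_j$ and $e_{3-j}$. Moreover $-1$ is an eigenvalue of $A$, with $\sigma=(1,-1/k,-1/k,1)$. Its projection $f$ satisfies $fe_jf=fe_{3-j}f$. As $T=MDM$, we obtain $\dim fTf\leq2$. But by \eqref{ftheta}, $f$ is non-zero on $W_r$ and $W_s$, as well as on $W_0$. This is a contradiction.

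\smallskip
{\it Suppose that $a=2\mu$.} The middle entry of $X'$ is zero. The middle entry of $Y'$ is $\tau\beta(t_2-2)(r+s-a)$. Here $t_2\neq2$, since $g_2\neq a$. Also $r+s\neq a$, since otherwise $k\mu=rs=-\mu$. So $X'=0$.

Its first entry gives $\beta=b=1+x$. Since $\alpha+\lambda+\beta=a$, we get $r+s=\mu-1-\alpha$. Then $\alpha(\mu-x)=P(\mu)=\mu\alpha$. So $x=0$, which contradicts $g_2\neq a$. \qed

\subsection{Proof of Lemma \ref{dichotomy}}\label{app2}
Note that $Q(r)=r(\kappa r+s+2)$. If this vanishes, then $Q(z)=(z-r)(\kappa z-s)$.

\smallskip
{\it Case 1: $g_2=a-\mu$.} At level 2 we have $u=x=\mu$. So $P(\mu)=Q(\mu)=0$, and we take $r=\mu$. Then $s=-t_2$. By Lemma \ref{nondeg}, $d'\geq3$, and by \eqref{phi}, $g_3=a$. Now $g_j\neq a$ for $j<d'$, and $g_d\neq a$ when $a_d\neq0$. So $d=4$ and $a_4=0$.

At level 2 we find $H=\tau^2\alpha$. Thus \eqref{minorA} and its mirror say that both $\alpha$ and $\beta$ solve
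$$(tz-1-\mu)K=(w-\mu)\tau^2z.$$
Since $1+\mu=1+r\neq0$ and $(w-\mu)\tau^2\neq0$, this linear equation in $z$ is non-trivial. Hence $\alpha=\beta=(a-\lambda)/2=(\mu-s)/2$. As $\kappa\mu=-2-s$, this is \eqref{LT}. So (II) holds.

\smallskip
{\it Case 2: $g_2\neq a-\mu$.} Put $\zeta=(2+\kappa(r+s))/(1-\kappa rs)$. At a level $2\leq i<d$, put $\Delta=w-u$. From $w=\varphi(u)$ we get $w-\mu=u(1+\kappa x)$ and $\Delta-\mu=\kappa ux$. Hence
\begin{equation}\label{KZ}
\mu K=uZ=(w-\mu)\bigl(\Delta-\zeta(u+rs)\bigr),\qquad Z:=(2+\kappa(r+s))x+\Delta(1+\kappa x).
\end{equation}
So \eqref{minorA} becomes
$$u\bigl(\Delta\alpha+\mu(1+r+s)-u(a-u)\bigr)=\zeta(u+rs)(w\alpha-\mu-\mu u).$$
Multiply by $Q(u)$ and use \eqref{aQ}. We obtain $u(u+rs)\Psi(u)=0$, where
\begin{align*}
\Psi(z)={}&\frac{\bigl(\mu+\kappa z(a-z)\bigr)P(z)+\bigl(\mu(1+r+s)-z(a-z)\bigr)Q(z)}{z+rs}\\
&-\zeta\,\frac{\bigl(\mu+(1+\kappa a)z\bigr)P(z)-\mu(1+z)Q(z)}{z}.
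\end{align*}
Both divisions are exact. Both terms have degree at most two, with the same coefficient $2+\kappa(r+s)$ of $z^2$. So $\deg\Psi\leq1$.

By Lemma \ref{nondeg}, the equation at level 2 gives $\Psi(\mu)=0$, and its mirror gives $\Psi(a-g_2)=0$. So $\Psi=0$. Evaluating at the roots of $P$, we obtain
\begin{equation}\label{factor}
Q(\eta)\,\bigl(\eta^2+\zeta\mu\eta+\mu+\zeta\mu\bigr)=0\qquad(\eta=r,s).
\end{equation}
If $Q(r)Q(s)\neq0$, then $r+s=-\zeta\mu$ and $rs=\mu+\zeta\mu$. So $r+s=a=-\zeta\mu$. By the definition of $\zeta$, this is (I).

Otherwise we may assume that $Q(r)=0$. If $a_d=0$ and $d$ is even, then $u=x$ at level $d/2$. In that case $g_{d/2-1}$ is a common root of $P$ and $Q$, and we take it as $r$. Since $Q(\mu)\neq0$, equation \eqref{LT} follows from \eqref{aQ}.

It remains to show that $W_s$ does not meet level $d$. Suppose that it does. By Lemma \ref{local}, $g_d=a-r=\varphi(r)$. So $g_{d-1}=r$ and $\alpha_d=r-s$. We work at level $i=d-1$, where $w=r$ and $x=g_d$. As the $g_j$ are distinct, $x\neq0$, $x\neq r$ and $Q(x)\neq0$. So $\kappa x\neq s$.

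Using $\kappa r=-2-s$ and $\mu=x+r(1+s)$, we find
\begin{gather*}
\Delta(1+\kappa x)=(1+s)(r-x),\qquad Z=(1+s)r+(\kappa s-1-2s)x,\\
\beta=\frac{(1+\kappa x)(x-s)}{\kappa x-s},\qquad\alpha+\Delta=x-s-\beta=-\frac{(1+s)(x-s)}{\kappa x-s}.
\end{gather*}
By \eqref{gt}, $\mu\varepsilon_d=x(r-s)-r(\alpha+\Delta)$. So \eqref{minorB} and \eqref{KZ} give
\begin{equation}\label{last}
\bigl((1+s)r(x-s)+x(r-s)(\kappa x-s)\bigr)Z=(1+s)^2(r-x)^2(x-s).
\end{equation}
The right side is non-zero, because $\beta\neq0$. So $Z\neq0$.

On the other hand, for $\kappa=-(2+s)/r$, there is the polynomial identity in $x$
\begin{multline}\label{ident}
\Bigl((1+s)r(x-s)+\tfrac12x(r-s)(\kappa x-s)\Bigr)Z-(1+s)^2(r-x)^2(x-s)\\
=\tfrac12s(1-\kappa)\,x(x-r)\bigl((1+\kappa s)x+(1+s)(r-2s)\bigr).
\end{multline}
We have $Q(s)=s(\kappa-1)(s-r)$ and $\zeta=s(\kappa-1)/(1+s)^2$. The last factor of \eqref{ident} equals $(1+s)(s^2+\zeta\mu s+\mu+\zeta\mu)$. So the right side of \eqref{ident} vanishes, by \eqref{factor} with $\eta=s$. Subtracting \eqref{ident} from \eqref{last} gives $x(r-s)(\kappa x-s)Z=0$. Each factor is non-zero, a contradiction. So (II) holds. \qed

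\begin{thebibliography}{Nom96}

\bibitem[BJ00]{BJ00} D.~Bisch and V.~F.~R. Jones, \emph{Singly generated planar algebras of small dimension}, Duke Math. J. \textbf{101} (2000), 41--75.

\bibitem[BJ03]{BJ03} D.~Bisch and V.~F.~R. Jones, \emph{Singly generated planar algebras of small dimension, part II}, Adv. Math. \textbf{175} (2003), 297--318.

\bibitem[BJL17]{BJL} D.~Bisch, V.~F.~R. Jones, and Z.~Liu, \emph{Singly generated planar algebras of small dimension, part III}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2461--2476.

\bibitem[Cur98]{Cur} B.~Curtin, \emph{2-homogeneous bipartite distance-regular graphs}, Discrete Math. \textbf{187} (1998), 39--70.

\bibitem[Dam81]{Dam} R.~M. Damerell, \emph{Distance-transitive and distance-regular digraphs}, J. Combin. Theory Ser. B \textbf{31} (1981), 46--53.

\bibitem[Edg19]{Edg} J.~R. Edge, \emph{Classification of spin models for Yang-Baxter planar algebras}, arXiv:1902.08984.

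\bibitem[GHJ89]{GHJ} F.~Goodman, P.~de~la Harpe, and V.~F.~R. Jones, \emph{Coxeter graphs and towers of algebras}, Springer, 1989.

\bibitem[GR04]{GR} G.~Gasper and M.~Rahman, \emph{Basic hypergeometric series}, 2nd ed., Cambridge Univ. Press, 2004.

\bibitem[GT02]{GT} J.~T. Go and P.~Terwilliger, \emph{Tight distance-regular graphs and the subconstituent algebra}, European J. Combin. \textbf{23} (2002), 793--816.

\bibitem[Jae95]{Jae} F.~Jaeger, \emph{On spin models, triply regular association schemes, and duality}, J. Algebraic Combin. \textbf{4} (1995), 103--144.

\bibitem[JK00]{JK} A.~Juri\v si\'c and J.~Koolen, \emph{A local approach to 1-homogeneous graphs}, Des. Codes Cryptogr. \textbf{21} (2000), 127--147.

\bibitem[Jon99]{JonPA} V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[JT\v Z10]{JTZ} A.~Juri\v si\'c, P.~Terwilliger, and A.~\v Zitnik, \emph{Distance-regular graphs with light tails}, European J. Combin. \textbf{31} (2010), 1539--1552.

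\bibitem[KL94]{KL} L.~H. Kauffman and S.~Lins, \emph{Temperley-Lieb recoupling theory and invariants of 3-manifolds}, Princeton Univ. Press, 1994.

\bibitem[Liu15]{Liu15} Z.~Liu, \emph{Yang-Baxter relation planar algebras}, arXiv:1507.06030.

\bibitem[Liu16]{Liu16} Z.~Liu, \emph{Exchange relation planar algebras of small rank}, Trans. Amer. Math. Soc. \textbf{368} (2016), 8303--8348.

\bibitem[LL24]{LuLiu} F.~Lu and Z.~Liu, \emph{Classification of exchange relation planar algebras through sieving forest fusion graphs}, arXiv:2412.17790.

\bibitem[LL26]{LiLiu} J.~Li and Z.~Liu, \emph{Triangle relation planar algebras: cohomology, classification, and new families}, arXiv:2611.02714.

\bibitem[LP15]{LP} Z.~Liu and D.~Penneys, \emph{The generator conjecture for $3^G$ subfactor planar algebras}, arXiv:1507.04794.

\bibitem[MPS17]{MPS} S.~Morrison, E.~Peters, and N.~Snyder, \emph{Categories generated by a trivalent vertex}, Selecta Math. \textbf{23} (2017), 817--868.

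\bibitem[Nom95]{Nom95} K.~Nomura, \emph{Spin models on bipartite distance-regular graphs}, J. Combin. Theory Ser. B \textbf{64} (1995), 300--313.

\bibitem[Nom96]{Nom96} K.~Nomura, \emph{Spin models and almost bipartite 2-homogeneous graphs}, Adv. Stud. Pure Math. \textbf{24} (1996), 285--308.

\bibitem[SY25]{SY} S.~Schmidt and M.~Yamashita, \emph{Quantum symmetry of 3-transitive graphs}, arXiv:2508.02562.

\bibitem[Ter92]{Ter92} P.~Terwilliger, \emph{The subconstituent algebra of an association scheme, I}, J. Algebraic Combin. \textbf{1} (1992), 363--388.

\bibitem[Ter25]{Ter25} P.~Terwilliger, \emph{2-homogeneous bipartite distance-regular graphs and the quantum group $U'_q(\mathfrak{so}_6)$}, arXiv:2506.02190.

\bibitem[Wen98]{Wen98} H.~Wenzl, \emph{$C^*$ tensor categories from quantum groups}, J. Amer. Math. Soc. \textbf{11} (1998), 261--282.

\bibitem[Wen12]{Wen12} H.~Wenzl, \emph{On centralizer algebras for spin representations}, Comm. Math. Phys. \textbf{314} (2012), 243--263.

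\bibitem[Xu98]{Xu98} F.~Xu, \emph{Standard $\lambda$-lattices from quantum groups}, Invent. Math. \textbf{134} (1998), 455--487.

\end{thebibliography}
\end{document}
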